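# Off-diagonal bi-commutator estimates from two one-parameter lemmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Airta, Hytönen, Li, Martikainen and Oikari on the mixed-norm boundedness of $[T_1,[b,T_2]]$. We prove all nine upper bounds, including the product BMO bound, and all six lower bounds. The lower bounds come from a pointwise inequality for $[a,T]$ tested on two indicators. The upper bounds come from a three-term formula for the commutator of $T$ with a Lipschitz bump. Both are one-parameter statements that can be applied in each variable in turn.

## 1. Introduction

### The theorem

A Calderón–Zygmund operator (CZO) on $\mathbb R^d$ is an operator $T$, bounded on $L^m$ for $1<m<\infty$, whose off-support kernel satisfies, for some $\alpha\in(0,1]$,
$$|K(x,y)|\lesssim \frac1{|x-y|^{d}},\qquad |K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\lesssim\frac{|x-x'|^\alpha}{|x-y|^{d+\alpha}}$$
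whenever $|x-x'|\le|x-y|/2$. It is *symmetrically non-degenerate* if for every $y$ and $\rho>0$ there is an $x$ with $|x-y|\ge\rho$ and $|K(x,y)|,|K(y,x)|\gtrsim\rho^{-d}$.

Pairings are bilinear, $T^*$ is the transpose, and $\langle a\rangle_E$ is the average of $a$ over $E$. Implicit constants depend only on the dimensions, exponents and operators.

Let $p_i,q_i\in(1,\infty)$ for $i=1,2$. On $\mathbb R^{d_i}$ put
$$X_i=\begin{cases}\dot C^{\beta_i},\quad \beta_i=d_i(1/p_i-1/q_i),&p_i<q_i,\\ \mathrm{BMO},&p_i=q_i,\\ \dot L^{r_i},\quad 1/r_i=1/q_i-1/p_i,&p_i>q_i,\end{cases}$$
where $\dot C^\beta$ is the homogeneous Hölder space and $\|a\|_{\dot L^r}=\inf_{c\in\mathbb C}\|a-c\|_r$. Write $b(x_1)=b(x_1,\cdot)$. For a seminorm $Y$ in the variable $x_2$, set
$$\|b\|_{\dot C^\beta_{x_1}(Y)}=\operatorname*{ess\,sup}_{x_1,y_1}\frac{\|b(x_1)-b(y_1)\|_Y}{|x_1-y_1|^\beta},\qquad \|b\|_{\dot L^r_{x_1}(Y)}=\inf_{c=c(x_2)}\big\|\,\|b(x_1)-c\|_Y\big\|_{L^r_{x_1}},$$
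$$\|b\|_{\mathrm{BMO}_{x_1}(Y)}=\sup_I\frac1{|I|}\int_I\|b(x_1)-\langle b\rangle_{I,1}\|_Y\,dx_1 .$$
Here $I$ is a cube and $\langle\cdot\rangle_{I,i}$ is the average in $x_i$. The same definitions apply with the variables exchanged.

Given a product of cubes $R=I_1\times I_2$, let $D_iw=w-\langle w\rangle_{I_i,i}$. Then $\|b\|_{\mathrm{BMO}_{\rm rect}}=\sup_R\langle|D_1D_2b|^2\rangle_R^{1/2}$. Finally, $\mathrm{BMO}_{\rm prod}$ is the Chang–Fefferman space.

**Theorem** ([1]). *Let $T_i$ be symmetrically non-degenerate CZOs on $\mathbb R^{d_i}$, and let $b\in L^2_{\rm loc}(\mathbb R^{d_1+d_2};\mathbb C)$. The norm $N$ of*
$$[T_1,[b,T_2]]:L^{p_1}_{x_1}L^{p_2}_{x_2}\to L^{q_1}_{x_1}L^{q_2}_{x_2}$$
*satisfies the following bounds.*

| | $p_1<q_1$ | $p_1=q_1$ | $p_1>q_1$ |
|---|---|---|---|
| $p_2<q_2$ | $\sim\Vert b\Vert_{\dot C^{\beta_1}_{x_1}(\dot C^{\beta_2}_{x_2})}$ | $\sim\Vert b\Vert_{\dot C^{\beta_2}_{x_2}(\mathrm{BMO}_{x_1})}$ | $\lesssim\Vert b\Vert_{\dot L^{r_1}_{x_1}(\dot C^{\beta_2}_{x_2})}$ and $\gtrsim\Vert b\Vert_{\dot C^{\beta_2}_{x_2}(\dot L^{r_1}_{x_1})}$ |
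| $p_2=q_2$ | $\sim\Vert b\Vert_{\dot C^{\beta_1}_{x_1}(\mathrm{BMO}_{x_2})}$ | $\lesssim\Vert b\Vert_{\mathrm{BMO}_{\rm prod}}$ and $\gtrsim\Vert b\Vert_{\mathrm{BMO}_{\rm rect}}$ | $\lesssim\Vert b\Vert_{\dot L^{r_1}_{x_1}(\mathrm{BMO}_{x_2})}$ |
| $p_2>q_2$ | $\sim\Vert b\Vert_{\dot C^{\beta_1}_{x_1}(\dot L^{r_2}_{x_2})}$ | $\lesssim\Vert b\Vert_{\mathrm{BMO}_{x_1}(\dot L^{r_2}_{x_2})}$ | $\lesssim\Vert b\Vert_{\dot L^{r_1}_{x_1}(\dot L^{r_2}_{x_2})}$ |

### Earlier proofs

The one-parameter theory is due to Coifman–Rochberg–Weiss [4], Janson [10] and Hytönen [9].

The lower bounds in [1] use a bi-parameter approximate weak factorization and an absorption over four rectangles. They then need a separate oscillatory characterization of each iterated space. Recently J. Li and K. Li [13] reproved the $\mathrm{BMO}_{\rm rect}$ bound on $L^2$ without factorization, by freezing the kernels and making a bi-parameter case analysis.

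The upper bounds in [1] use sparse domination, a vector-valued sharp function estimate and, in the central cell, the dyadic representation theorem with bi-parameter paraproduct expansions. The central upper bound goes back to Ferguson–Sadosky [7] for Hilbert transforms and to Lacey–Petermichl–Pipher–Wick [11, 12] for Riesz transforms. Dalenc–Ou [5] proved it on $L^p$ for general CZOs, also by dyadic representation. I know of no proof of the whole table other than that of [1].

### What is new

The contribution is the proof, which makes three simplifications.

1. The five off-diagonal lower bounds follow from a single argument: test on tensor products and apply the one-parameter bound twice. No bi-parameter oscillation occurs.
2. The one-parameter lower bounds follow from a *pointwise* inequality, Lemma 1. Applying that inequality once in each variable gives the $\mathrm{BMO}_{\rm rect}$ bound.
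3. An explicit kernel formula, Lemma 4, gives the whole middle column of upper bounds by $H^1$–BMO duality. It replaces the sparse domination, the sharp function estimate, the dyadic representation and the paraproducts.

Several ingredients are borrowed. The partner cube and the random signs come from [9], and freezing the kernel is used in [9, 13]. Testing $vTu-uT^*v$ against bumps follows the div-curl argument of Coifman–Lions–Meyer–Semmes [3].

### Results quoted

No commutator theorem is quoted. We use the following classical facts. Let $M$ be the Hardy–Littlewood maximal operator and $M_sw=(M|w|^s)^{1/s}$. A superscript indicates the variable in which it acts.

**(A)** The operators $M^i$ and $T_i$ are bounded on $L^{m_1}_{x_1}L^{m_2}_{x_2}$ for $1<m_1,m_2<\infty$; see [15]. Convolution with $|x|^{\beta-d}$ maps $L^p(\mathbb R^d)$ to $L^q(\mathbb R^d)$ if $1<p<q<\infty$ and $\beta=d(1/p-1/q)$.

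A *bump* on an open ball $B\subset\mathbb R^d$ of radius $t$ is a function that vanishes outside $B$ and has Lipschitz constant at most $t^{-d-1}$.

**(B) Fefferman's inequality** [6]. Let $Z$ be a finite-dimensional normed space and $F\in L^1(\mathbb R^d;Z)$. Put $F^*(z)=\sup|\int\phi F|_Z$, the supremum being over bumps on balls containing $z$. If $a\in\mathrm{BMO}(Z^*)$ and $|a||F|\in L^1$, then
$$\Big|\int\langle a,F\rangle\Big|\le C_d\|a\|_{\mathrm{BMO}(Z^*)}\|F^*\|_1 .$$
This is usually stated for scalars, so the appendix recalls the textbook proof.

**(C) Its product version.** Let $F\in L^2(\mathbb R^{d_1+d_2})$ have compact support and integral zero in each variable. Put $F^{**}(z)=\sup|\int(\phi_1\otimes\phi_2)F|$, the supremum being over bumps $\phi_i$ on balls containing $z_i$. Then
$$\Big|\int bF\Big|\lesssim\|b\|_{\mathrm{BMO}_{\rm prod}}\|F^{**}\|_1 .$$

Fact (C) is used only for the central upper bound. It is Chang–Fefferman duality [2], combined with the characterization of product $H^1$ by the nontangential maximal function of the bi-Poisson integral [8, 14, 16]. That maximal function is $\lesssim F^{**}$, because smooth cutoffs write the Poisson kernel $P_t(w-\cdot)$ as $C\sum_{j\ge1}2^{-j}\phi_j$ with $\phi_j$ a bump on $B(w,2^jt)$. For the equivalence of $\mathrm{BMO}_{\rm prod}$ with the supremum of dyadic norms used in [1], in all dimensions, see [18].

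## 2. The bilinear form

A *symbol* on $\mathbb R^d$ is a function in $L^m_{\rm loc}$ for some $m>1$. For $u,v\in L^\infty_c$, the function
$$\Pi_T(u,v)=v\,Tu-u\,T^*v$$
has compact support and integral zero, and lies in $L^m$ for all $m<\infty$. For every symbol $a$ we have $\langle[a,T]u,v\rangle=\int a\,\Pi_T(u,v)$.

Put $C_b=-[T_1,[b,T_2]]$, so that
$$C_bf=bT_1T_2f-T_1(bT_2f)-T_2(bT_1f)+T_1T_2(bf).$$
For $f,g\in L^\infty_c$ we have $\langle C_bf,g\rangle=\int b\,\Pi(f,g)$, where
$$\Pi(f,g)=g\,T_1T_2f-T_2f\,T_1^*g-T_1f\,T_2^*g+f\,T_1^*T_2^*g. \tag{1}$$
Thus $N$ is the best constant in $|\langle C_bf,g\rangle|\le N\|f\|_{p_1,p_2}\|g\|_{q_1',q_2'}$.

It suffices to test this inequality on the space $\mathcal T$ of finite sums of tensors $u_1\otimes u_2$ with $u_i\in L_c^\infty$. Indeed, the dyadic conditional expectations $f_n,g_n\in\mathcal T$ of $f,g$ converge in $L^4$ and in the mixed norms. Hence $\Pi(f_n,g_n)\to\Pi(f,g)$ in $L^2$, with supports in a fixed cube.

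On tensors, (1) factors:
$$\Pi(u_1\otimes u_2,v_1\otimes v_2)=\Pi_{T_1}(u_1,v_1)\otimes\Pi_{T_2}(u_2,v_2). \tag{2}$$
Consequently
$$\langle C_b(u_1\otimes u_2),v_1\otimes v_2\rangle=\langle[a,T_1]u_1,v_1\rangle,\quad\text{where } a(x_1)=\langle[b(x_1),T_2]u_2,v_2\rangle. \tag{3}$$
Here $a\in L^2_{\rm loc}$. The same identity holds with the variables exchanged.

## 3. Lower bounds

### 3.1. One parameter

Let $T$ be symmetrically non-degenerate, and let $I$ be a cube with centre $x_0$ and side $\ell$. For a large constant $\Lambda$, choose $y_0$ with $|x_0-y_0|\ge\Lambda\ell$ and $|K(x_0,y_0)|,|K(y_0,x_0)|\gtrsim(\Lambda\ell)^{-d}$. The size bound forces $|x_0-y_0|\lesssim\Lambda\ell$. The *partner* $J$ of $I$ is its translate centred at $y_0$.

On $I\times J$ and on $J\times I$ the kernel varies by $O(\Lambda^{-\alpha}(\Lambda\ell)^{-d})$. Fix $\Lambda$ so large that $I$ and $J$ are separated and
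$$\Big|\frac{K(x,y)}{K(x_0,y_0)}-1\Big|\le\frac14,\qquad\Big|\frac{K(y,x)}{K(y_0,x_0)}-1\Big|\le\frac14\qquad(x\in I,\ y\in J).$$
Both cubes lie in a concentric dilate $\hat I$ of $I$ by a fixed factor.

**Lemma 1.** *Let $a$ be a symbol and $h=|[a,T]1_I|+|[a,T]1_J|$. Then*
$$|a-\langle a\rangle_I|\lesssim h+\langle h\rangle_{I\cup J}\quad\text{a.e. on } I.$$

*Proof.* For a.e. $x\in I$ we have $[a,T]1_J(x)=\int_J(a(x)-a(y))K(x,y)\,dy$. Dividing by $K(x_0,y_0)|J|$ gives
$$|a(x)-\langle a\rangle_J|\le Ch(x)+\tfrac14\big\langle|a(x)-a|\big\rangle_J. \tag{4}$$
The same holds with $I$ and $J$ exchanged. Let $\delta<\infty$ be the average of $|a(x)-a(y)|$ over $I\times J$. The triangle inequality and the averages of these two estimates give
$$\delta\le2\big\langle|a-\langle a\rangle_J|\big\rangle_I+\big\langle|a-\langle a\rangle_I|\big\rangle_J\le4C\langle h\rangle_{I\cup J}+\tfrac34\delta .$$
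So $\delta\lesssim\langle h\rangle_{I\cup J}$. Since $|\langle a\rangle_I-\langle a\rangle_J|\le\langle|a-\langle a\rangle_I|\rangle_J\le\delta$, estimate (4) also gives
$$|a(x)-\langle a\rangle_I|\le\delta+Ch(x)+\tfrac14\big(|a(x)-\langle a\rangle_I|+\delta\big).$$
The lemma follows. ∎

**Proposition 2.** *For every symbol $a$ on $\mathbb R^{d_i}$, we have $\|a\|_{X_i}\lesssim\|[a,T_i]\|_{L^{p_i}\to L^{q_i}}$.*

*Proof.* Drop the index $i$ and call the operator norm $n$. Integrating Lemma 1 gives, for each cube $I$, functions with $|u_I|,|v_I|\le1_{\hat I}$ such that
$$\int_I|a-\langle a\rangle_I|\lesssim\langle[a,T]u_I,v_I\rangle\lesssim n|I|^{1+1/p-1/q}. \tag{5}$$
For $p=q$ this is the claim.

For $p<q$, let $x\in I$ be a Lebesgue point. Telescoping (5) over the dyadic subcubes of $I$ containing $x$ gives $|a(x)-\langle a\rangle_I|\lesssim n\,\ell(I)^\beta$. Hence $|a(x)-a(y)|\lesssim n|x-y|^\beta$ for all Lebesgue points $x,y$.

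For $p>q$, fix a cube $Q_0$. We claim that
$$\|a-\langle a\rangle_{Q_0}\|_{L^r(Q_0)}\lesssim n. \tag{6}$$
We may assume $\langle a\rangle_{Q_0}=0$ and $\langle|a|\rangle_{Q_0}>0$. For $k\ge0$ put $\lambda_k=2^{(d+1)k}\langle|a|\rangle_{Q_0}$. Let $\mathcal Q_k$ consist of the maximal dyadic subcubes $Q$ of $Q_0$ with $\langle|a|\rangle_Q\ge\lambda_k$, and let $\Omega_k$ be their union. These cubes satisfy $\langle|a|\rangle_Q\le\lambda_{k+1}/2$, so
$$w_k:=\sum_{Q\in\mathcal Q_k}\int_Q|a-\langle a\rangle_Q|\ge\int_{\Omega_{k+1}}\big(|a|-\tfrac12\lambda_{k+1}\big)\ge\tfrac12\lambda_{k+1}|\Omega_{k+1}|.$$
Also $w_0=\lambda_0|\Omega_0|$. Therefore
$$\Sigma_m:=\sum_{k\le m}\lambda_k^r|\Omega_k|\lesssim\sum_{k\le m}\lambda_k^{r-1}w_k .$$

Take finitely many pairs $(k,Q)$ with $k\le m$ and $Q\in\mathcal Q_k$, and independent random signs $\varepsilon_{k,Q}$. Put
$$u=\sum\varepsilon_{k,Q}\lambda_k^{r/p}u_Q,\qquad v=\sum\varepsilon_{k,Q}\lambda_k^{r/q'}v_Q .$$
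Since $r/p+r/q'=r-1$, (5) gives
$$\sum\lambda_k^{r-1}\int_Q|a-\langle a\rangle_Q|\lesssim\mathbb E\langle[a,T]u,v\rangle\le n\,\mathbb E\,\|u\|_p\|v\|_{q'} .$$
We have $\int_{\hat Q}|\psi|\lesssim\int_QM\psi$ for every $\psi\in L^{p'}$. Duality and the maximal theorem thus give
$$\|u\|_p\lesssim\Big\|\sum_{k\le m}\lambda_k^{r/p}1_{\Omega_k}\Big\|_p\lesssim\Sigma_m^{1/p},$$
where the last step bounds a geometric sum by a multiple of its largest term. Likewise $\|v\|_{q'}\lesssim\Sigma_m^{1/q'}$. Exhausting the pairs, we obtain $\Sigma_m\lesssim n\Sigma_m^{1-1/r}$, that is, $\Sigma_m\lesssim n^r$. As $|a|\le\lambda_{k+1}$ a.e. on $\Omega_k\setminus\Omega_{k+1}$ and $|\Omega_k|\to0$, (6) follows.

By (6), consecutive averages of $a$ over the cubes $[-2^j,2^j]^d$ differ by $O(n2^{-jd/r})$. They converge to some $c$, and Fatou's lemma gives $\|a-c\|_r\lesssim n$. ∎

### 3.2. The five off-diagonal lower bounds

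Suppose $p_1<q_1$. Let $G$ be the set of points that are Lebesgue points of $x_1\mapsto b(x_1)\in L^2(B(0,k))$ for every $k\in\mathbb N$. It has full measure, and its points are Lebesgue points of every function $a$ in (3).

By (3), $\|[a,T_1]\|_{L^{p_1}\to L^{q_1}}\le N\|u_2\|_{p_2}\|v_2\|_{q_2'}$. Proposition 2 gives, for all $x_1,y_1\in G$ and all $u_2,v_2\in L^\infty_c$,
$$|\langle[b(x_1)-b(y_1),T_2]u_2,v_2\rangle|=|a(x_1)-a(y_1)|\lesssim N|x_1-y_1|^{\beta_1}\|u_2\|_{p_2}\|v_2\|_{q_2'} .$$
Applying Proposition 2 again, now to the symbol $b(x_1)-b(y_1)$, we get
$$\|b(x_1)-b(y_1)\|_{X_2}\lesssim N|x_1-y_1|^{\beta_1}.$$
Thus $\|b\|_{\dot C^{\beta_1}_{x_1}(X_2)}\lesssim N$, which covers the first column.

The mixed norm of a tensor does not depend on the order of integration. So if $p_2<q_2$, the same argument gives $\|b\|_{\dot C^{\beta_2}_{x_2}(X_1)}\lesssim N$, which covers the first row.

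*Remark.* These five bounds need only one-sided non-degeneracy, that is, only the lower bound on $|K(y_0,x_0)|$. Replace $[a,T]1_J$ by $[a,T^*]1_J$ in Lemma 1. Then (5) still holds, since $\langle[a,T^*]u,v\rangle=-\langle[a,T]v,u\rangle$. When neither kernel is symmetrically non-degenerate, the bounds in [1] also involve the partial adjoint $[T_1^*,[b,T_2]]$. Ours do not.

### 3.3. The rectangular BMO bound

Let $p_i=q_i$ for $i=1,2$. Fix $R=I_1\times I_2$, with partners $J_1,J_2$. For $E_i\in\{I_i,J_i\}$ define operators in the variable $x_i$ by
$$L_{E_i}w=w\,T_i1_{E_i}-T_i(w1_{E_i}),\qquad A_iw=w+\langle w\rangle_{I_i\cup J_i,\,i}.$$
Lemma 1 says that $|D_iw|\lesssim\sum_{E_i}A_i|L_{E_i}w|$ for $x_i\in I_i$.

The $A_i$ are positive, $D_1$ commutes with $L_{E_2}$, and $L_{E_1}L_{E_2}b=C_b1_{E_1\times E_2}$. Apply the lemma in $x_2$ to $D_1b$, and then in $x_1$ to $L_{E_2}b\in L^{3/2}_{\rm loc}$. Almost everywhere on $R$,
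$$|D_2D_1b|\lesssim\sum_{E_2}A_2|D_1L_{E_2}b|\lesssim\sum_{E_1,E_2}A_2A_1|C_b1_{E_1\times E_2}| .$$
Each $A_i$ has norm at most $2$ on the mixed-norm spaces over $(I_1\cup J_1)\times(I_2\cup J_2)$. Hence
$$\|1_RD_1D_2b\|_{p_1,p_2}\lesssim N\|1_R\|_{p_1,p_2}.$$
By (1), the transpose of $C_b$ is the same bi-commutator built from $T_1^*$ and $T_2^*$, which are also symmetrically non-degenerate. So the last bound also holds with exponents $(p_1',p_2')$. Hölder's inequality gives $\int_R|D_1D_2b|^2\lesssim N^2|R|$. This proves the last lower bound.

## 4. Upper bounds

Non-degeneracy is not needed from now on. Fix
$$1<s<\min(p_1,p_2,q_1',q_2'),\qquad \max_i\frac{d_i}{d_i+1}<\theta<1 .$$
Write $\langle H\rangle_{\theta,Q}=\langle H^\theta\rangle_Q^{1/\theta}$. Since $\theta<1$, the operator $M_\theta$ is bounded on $L^1$.

### 4.1. One parameter

Let $T$ be a CZO on $\mathbb R^d$, where $d\in\{d_1,d_2\}$, and let $u,v\in L^\infty_c$. We first recall a standard kernel formula.

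**Lemma 3.** *If $a\in\dot C^\beta$ with $\beta>0$, then*
$$\langle[a,T]u,v\rangle=\iint(a(x)-a(y))K(x,y)u(y)v(x)\,dy\,dx .$$

*Proof.* Cut $u$ and $v$ along a grid of mesh $\rho$. For two cubes that do not touch, the two sides agree. There are $O(\rho^{-d})$ other pairs, and each contributes $O(\rho^{d+\beta})$ to either side. On the left, subtract a constant from $a$ and use the $L^2$ bound for $T$. On the right, use the size of $K$. Let $\rho\to0$. ∎

For a kernel $\kappa$, write $\kappa[u,v]=\iint\kappa(x,y)u(y)v(x)\,dy\,dx$.

**Lemma 4.** *Let $\phi$ be a bump on $B$, and let $Q$ be the cube circumscribed about $2B$. There are kernels $\kappa_0,\kappa_1,\kappa_2$, independent of $u$ and $v$, such that*
$$\int\phi\,\Pi_T(u,v)=\kappa_0[u,v]+\kappa_1[Tu,v]+\kappa_2[u,T^*v], \tag{7}$$
*and, for all measurable $U,V\ge0$,*
$$|\kappa_j|[U,V]\lesssim\langle M_sU\cdot M_sV\rangle_{\theta,Q}. \tag{8}$$

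*Proof.* Let $B=B(x_0,t)$ and $\chi=1_B/|B|$, so that $|\phi|\lesssim\chi$. Put
$$\kappa_1=\phi(x)\chi(y),\qquad\kappa_2=-\chi(x)\phi(y),$$
$$\kappa_0=(\phi(x)-\phi(y))K(x,y)-\phi(x)\,T^*\chi(y)+T\chi(x)\,\phi(y).$$
Then (7) follows from Lemma 3.

Let $H=M_sU\cdot M_sV$. The kernels $\kappa_1$ and $\kappa_2$ contribute $\lesssim\langle U\rangle_B\langle V\rangle_B\lesssim\inf_QH$.

If $y\notin2B$, then
$$|\kappa_0(x,y)|=|\phi(x)|\,\big|K(x,y)-\langle K(\cdot,y)\rangle_B\big|\lesssim\chi(x)\frac{t^\alpha}{|y-x_0|^{d+\alpha}} .$$
Summing over annuli, this region contributes $\lesssim\inf_QH$. The region $x\notin2B$ is symmetric.

Now let $x,y\in2B$. The last two terms of $\kappa_0$ contribute $\lesssim\inf_QH$, because
$$\int_{2B}|T^*\chi|\,U\lesssim\|\chi\|_{s'}\|U\|_{L^s(2B)}\lesssim\inf_QM_sU,$$
and similarly for $T\chi$ and $V$.

The first term of $\kappa_0$ is $O(t^{-d-1}|x-y|^{1-d})$. For $k\ge0$, cut $Q$ into $2^{kd}$ cubes $P$ of side $\rho=2^{2-k}t$. The pairs with $\rho/2\le|x-y|<\rho$ contribute at most a constant times
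$$\begin{aligned}\frac{\rho^{1-d}}{t^{d+1}}\sum_P\int_{3P}U\int_PV&\lesssim2^{-k(d+1)}\sum_P\inf_PH\\&\le2^{-k(d+1)}\Big(\sum_P\inf_PH^\theta\Big)^{1/\theta}\le2^{-k(d+1-d/\theta)}\langle H\rangle_{\theta,Q}.\end{aligned}$$
This is summable in $k$ by the choice of $\theta$. ∎

Lemma 4 gives $(\Pi_T(u,v))^*\lesssim M_\theta\big(M_s(|u|+|Tu|)\,M_s(|v|+|T^*v|)\big)$. By the scalar case of (B),
$$|\langle[a,T]u,v\rangle|\lesssim\|a\|_{\mathrm{BMO}}\int M_s(|u|+|Tu|)\,M_s(|v|+|T^*v|). \tag{9}$$
We now have the three one-parameter upper bounds
$$\|[a,T_i]\|_{L^{p_i}\to L^{q_i}}\lesssim\|a\|_{X_i}. \tag{10}$$
For $p_i<q_i$ use Lemma 3 and (A). For $p_i=q_i$ use (9). For $p_i>q_i$ apply Hölder's inequality to $\int(a-c)\Pi_{T_i}(u,v)$.

### 4.2. Two parameters

Let $f,g\in\mathcal T$, and assume that the relevant norm of $b$ is finite. Every identity below is checked on tensors and extends to $\mathcal T$ by bilinearity. Put
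$$\mathbf f=|f|+|T_1f|+|T_2f|+|T_1T_2f|,\qquad\mathbf g=|g|+|T_1^*g|+|T_2^*g|+|T_1^*T_2^*g| .$$
By (A), $\|\mathbf f\|_{p_1,p_2}\lesssim\|f\|_{p_1,p_2}$ and $\|\mathbf g\|_{q_1',q_2'}\lesssim\|g\|_{q_1',q_2'}$. By the choice of $s$, both $M^1_s$ and $M^2_s$ are bounded in these two norms.

**The column $p_1<q_1$.** By (10), the function $a$ in (3) belongs to $\dot C^{\beta_1}$. Lemma 3 gives
$$\langle C_bf,g\rangle=\iint K_1(x_1,y_1)\big\langle[b(x_1)-b(y_1),T_2]f(y_1),g(x_1)\big\rangle\,dy_1dx_1. \tag{11}$$
By (10) again, the integrand is at most a constant times
$$\|b\|_{\dot C^{\beta_1}_{x_1}(X_2)}\,|x_1-y_1|^{\beta_1-d_1}\,\|f(y_1)\|_{p_2}\|g(x_1)\|_{q_2'}.$$
Fractional integration gives $N\lesssim\|b\|_{\dot C^{\beta_1}_{x_1}(X_2)}$.

**The column $p_1>q_1$.** Take $c=c(x_2)$ with $\|b(x_1)-c\|_{X_2}\in L^{r_1}$. Then $c$ is a symbol, being a difference of two symbols. Subtracting $c$ from $b$ changes the function $a$ in (3) only by a constant. With $S(x_1)=[b(x_1)-c,T_2]$, we therefore have
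$$\langle C_bf,g\rangle=\int\Big(\big\langle S(x_1)(T_1f)(x_1),g(x_1)\big\rangle-\big\langle S(x_1)f(x_1),(T_1^*g)(x_1)\big\rangle\Big)dx_1 .$$
By (10), the integrand is $\lesssim\|b(x_1)-c\|_{X_2}\|\mathbf f(x_1)\|_{p_2}\|\mathbf g(x_1)\|_{q_2'}$. Since $1/r_1+1/p_1+1/q_1'=1$, Hölder's inequality gives $N\lesssim\|b\|_{\dot L^{r_1}_{x_1}(X_2)}$.

**The case $p_1=q_1$, $p_2<q_2$.** Use (11) with the variables exchanged, and estimate the inner pairing by (9):
$$|\langle C_bf,g\rangle|\lesssim\|b\|_{\dot C^{\beta_2}_{x_2}(\mathrm{BMO}_{x_1})}\iiint\frac{M^1_s\mathbf f(x_1,y_2)\,M^1_s\mathbf g(x_1,x_2)}{|x_2-y_2|^{d_2-\beta_2}}\,dy_2\,dx_2\,dx_1 .$$
Fractional integration in the second variable and Hölder's inequality in the first bound the integral by a constant times $\|M_s^1\mathbf f\|_{p_1,p_2}\|M^1_s\mathbf g\|_{p_1',q_2'}$, as required.

**The case $p_1=q_1$, $p_2>q_2$.** By (2), $F=\Pi(f,g)$ is a compactly supported $L^2$ function of $x_1$ with values in a finite-dimensional subspace $Z\subset L^{r_2'}(\mathbb R^{d_2})$. The elements of $Z$ are compactly supported $L^2$ functions of integral zero. So $b(x_1)$ defines a functional on $Z$, and
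$$\|b\|_{\mathrm{BMO}(Z^*)}\le\|b\|_{\mathrm{BMO}_{x_1}(\dot L^{r_2}_{x_2})}.$$
For fixed $x_2$ we have $F=\Pi_{T_1}(T_2f,g)-\Pi_{T_1}(f,T_2^*g)$. Put $U(x_1)=\|\mathbf f(x_1)\|_{p_2}$ and $V(x_1)=\|\mathbf g(x_1)\|_{q_2'}$. Since $1/r_2'=1/p_2+1/q_2'$, (7) and the inequalities of Minkowski and Hölder give, for every bump $\phi$,
$$\Big\|\int\phi F\,dx_1\Big\|_{r_2'}\le2\sum_{j=0}^2|\kappa_j|[U,V].$$
By (8), $F^*\lesssim M_\theta(M_sU\cdot M_sV)$, so $\|F^*\|_1\lesssim\|U\|_{p_1}\|V\|_{p_1'}$. Now (B) gives $N\lesssim\|b\|_{\mathrm{BMO}_{x_1}(\dot L^{r_2}_{x_2})}$.

**The case $p_1=q_1$, $p_2=q_2$.** By (2), $F=\Pi(f,g)$ satisfies the hypotheses of (C). Let $\phi_1,\phi_2$ be bumps, with cubes $Q_1,Q_2$ as in Lemma 4. Multiplying the two identities (7) writes $\int(\phi_1\otimes\phi_2)F$ as a sum of nine terms. Each is bounded in absolute value by an expression
$$W=\iint|\kappa(x_1,y_1)|\,|\kappa'(x_2,y_2)|\,\mathbf f(y)\,\mathbf g(x)\,dy\,dx,$$
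where $\kappa$ and $\kappa'$ satisfy (8) on $Q_1$ and $Q_2$ respectively.

For $\theta<1$, Minkowski's integral inequality reverses: for $H_\omega\ge0$ and a positive measure $\mu$,
$$\int\langle H_\omega\rangle_{\theta,Q}\,d\mu(\omega)\le\Big\langle\int H_\omega\,d\mu(\omega)\Big\rangle_{\theta,Q}.$$
Apply (8) in the second variable, then this inequality, then (8) in the first variable:
$$\begin{aligned}W&\lesssim\iint|\kappa(x_1,y_1)|\,\big\langle M^2_s\mathbf f(y_1,\cdot)\,M^2_s\mathbf g(x_1,\cdot)\big\rangle_{\theta,Q_2}\,dy_1dx_1\\&\le\Big\langle\iint|\kappa(x_1,y_1)|\,M^2_s\mathbf f(y_1,\cdot)\,M^2_s\mathbf g(x_1,\cdot)\,dy_1dx_1\Big\rangle_{\theta,Q_2}\\&\lesssim\langle H\rangle_{\theta,Q_1\times Q_2},\qquad\text{where } H=M^1_sM^2_s\mathbf f\cdot M^1_sM^2_s\mathbf g .\end{aligned}$$
Hence $F^{**}\lesssim M^1_\theta M^2_\theta H$, and so $\|F^{**}\|_1\lesssim\|H\|_1$. By (C), Hölder's inequality and (A),
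$$|\langle C_bf,g\rangle|\lesssim\|b\|_{\mathrm{BMO}_{\rm prod}}\int M^1_sM^2_s\mathbf f\cdot M^1_sM^2_s\mathbf g\lesssim\|b\|_{\mathrm{BMO}_{\rm prod}}\|f\|_{p_1,p_2}\|g\|_{p_1',p_2'} .$$
This completes the proof of the Theorem. ∎

## Appendix. The textbook proof of (B)

This is the usual atomic decomposition [17, Ch. III, §2]. We include it to show that the constant does not depend on $Z$.

Assume $F^*\in L^1$. We may take $a$ bounded: compose it with the radial retractions onto large balls, which are $2$-Lipschitz, and use dominated convergence. Note that $|F|\lesssim F^*$ a.e.

Let $(\eta_Q)$ be a Whitney partition of unity of the open set $\Omega_k=\{F^*>2^k\}$. Thus $\eta_Q\ge0$, $\sum\eta_Q=1_{\Omega_k}$, $|\nabla\eta_Q|\lesssim1/\ell(Q)$ and $\int\eta_Q\sim|Q|$. Each $\eta_Q$ is supported in a dilate of $Q$ on which $\operatorname{dist}(\cdot,\Omega_k^c)\sim\ell(Q)$. Let $(\eta_S)$ be the corresponding partition for $\Omega_{k+1}$. If $\eta_S\eta_Q\not\equiv0$, then $\ell(S)\lesssim\ell(Q)$.

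Put $m_Qw=\int\eta_Qw\big/\int\eta_Q$ and $P_Qw=\eta_Q(w-m_Qw)$, and likewise for $S$. Then
$$|m_QF|+|m_SF|+|m_S(\eta_QF)|\lesssim2^k,$$
since each term pairs $F$ with a bounded multiple of a bump on a ball that meets $\Omega_{k+1}^c$.

The function $G_k=F-\sum_QP_QF$ equals $F$ off $\Omega_k$ and satisfies $|G_k|\lesssim\min(F^*,2^k)$. Hence $F=\sum_{k\in\mathbb Z}(G_{k+1}-G_k)$ in $L^1$. Moreover $G_{k+1}-G_k=\sum_QF_Q$, where
$$\begin{aligned}F_Q&=P_QF-\sum_SP_S\big(\eta_Q(F-m_SF)\big)\\&=\eta_QF1_{\Omega_{k+1}^c}-\eta_Qm_QF+\sum_S\eta_S\Big(\eta_Qm_SF+m_S\big(\eta_Q(F-m_SF)\big)\Big).\end{aligned}$$
The first line shows that $F_Q$ has integral zero and is supported in a fixed dilate of $Q$. The second shows that $|F_Q|\lesssim2^k$. Therefore $|\int\langle a,F_Q\rangle|\lesssim2^k|Q|\,\|a\|_{\mathrm{BMO}(Z^*)}$. Sum over $Q$ and $k$, and use $\sum_k2^k|\Omega_k|\lesssim\|F^*\|_1$. ∎
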